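\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\cL}{\mathcal L}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fd}{\mathfrak d}
\newcommand{\dd}{{\rm d}_\Omega}
\newcommand{\ds}{{\rm d}_\Omega^s}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\re}{Re}

\title[Sharp fine boundary regularity]{The sharp exponent in fine boundary regularity for the degenerate fractional $p$-Laplacian}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $u$ solve $(-\Delta)_p^su=f\in L^q$, with $p>2$ and $q>N/s$, in a bounded $C^{1,\gamma}$ domain $\Omega$, with zero exterior data. We prove that $u/\ds$ is H\"older continuous in $\overline\Omega$ with exponent $\alpha_*=\min\{\gamma,(s-N/q)/(p-1)\}$, provided that $u\ge0$ or $\alpha_*\le1-s+\eps_0(N,p,s)$. The second condition always holds if $sp\le p-1$. The exponent $\alpha_*$ is optimal. In the remaining case we obtain the exponent $1-s+\eps_0$.
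\end{abstract}

\maketitle

\section{Introduction and main result}

We study the boundary behaviour of the weak solution $u\in W^{s,p}_0(\Omega)$ of
\begin{equation}\label{dp}
\begin{cases}(-\Delta)_p^su=f&\text{in }\Omega\\ u=0&\text{in }\Omega^c,\end{cases}
\end{equation}
where $\Omega\subset\R^N$ is a bounded domain, $N\ge2$, $0<s<1$ and $p>2$. The space $W^{s,p}_0(\Omega)$ consists of the functions of $W^{s,p}(\R^N)$ vanishing outside $\Omega$, and on smooth functions
\[(-\Delta)_p^su(x)=2\,{\rm PV}\!\int_{\R^N}\frac{|u(x)-u(y)|^{p-2}(u(x)-u(y))}{|x-y|^{N+sp}}\,dy.\]
Solutions typically vanish like $\ds$, where $\dd={\rm dist}(\cdot,\Omega^c)$, so the object of interest is $u/\ds$.

For $p=2$, H\"older continuity of this quotient is due to Ros-Oton and Serra \cite{RS1}. The exponent $s-N/q$ for $f\in L^q$ in smooth domains is in \cite{G}, and $C^{1,\gamma}$ domains are treated in \cite{RS3}.

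For $p\ne2$, explicit exponents are known in the interior \cite{BLS}. At the boundary, Iannizzotto, Mosconi and Squassina proved that $u/\ds$ is bounded \cite{IMS1}. They then proved that $u/\ds\in C^\alpha(\overline\Omega)$ for some $\alpha>0$ when $p\ge2$, $f\in L^\infty$ and $\partial\Omega$ is $C^{1,1}$ \cite[Theorem 1.1]{IMS2}. Iannizzotto and Mosconi extended this to $1<p<2$ in \cite{IM1}, and to $f\in L^q$ with $q>N/s$ in \cite{IM2}. Nystr\"om \cite{N} proved H\"older continuity of quotients of positive solutions of the homogeneous equation in Reifenberg flat domains, for $2\le p<2/(1-s)$. None of these results identifies the exponent of the quotient. Our result is the following.

\begin{theorem}\label{main}
Let $p>2$ and $N/s<q\le\infty$, let $\partial\Omega$ be $C^{1,\gamma}$ with $0<\gamma\le1$, and set
\[\alpha_*=\min\Big\{\gamma,\ \frac{s-N/q}{p-1}\Big\}.\]
There exist $\eps_0=\eps_0(N,p,s)>0$ and $C=C(N,p,s,q,\gamma,\Omega)$ such that, for all $f\in L^q(\Omega)$, the solution of \eqref{dp} satisfies
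\[\Big\|\frac u\ds\Big\|_{C^\alpha(\overline\Omega)}\le C\|f\|_{L^q(\Omega)}^{\frac1{p-1}},\qquad
\alpha=\begin{cases}\alpha_*&\text{if }u\ge0,\\ \min\{\alpha_*,\,1-s+\eps_0\}&\text{in general.}\end{cases}\]
The exponent $\alpha_*$ cannot be increased, even for nonnegative solutions.
\end{theorem}

No sign condition is placed on $f$. In the setting of \cite{IMS2}, the optimal exponent is thus $s/(p-1)$, and it is attained. This holds for all solutions when $s\le1-1/p$, and slightly beyond, and for nonnegative solutions when $s\in(0,1)$ is arbitrary.

One case is not settled: for sign-changing solutions with $\alpha_*>1-s+\eps_0$ we do not reach $\alpha_*$. The only missing ingredient is Theorem \ref{liou} for sign-changing solutions of growth up to $|x|^{sp/(p-1)}$. Its analogue for $s=1$ is the half-space case of the Liouville theorem behind the $C^{p'}$ conjecture, of which a computer-assisted proof has just been announced \cite{Cp}.

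\medskip\noindent{\bf Sketch of proof.}
We expand $u$ at boundary points by the blow-up scheme of \cite{RS2,RS3}. The rescaled solutions have the form $A(x_N)_+^s+w$. As in affine approximation for interior gradient estimates (see e.g.\ \cite{Z}), the coefficient $A$ may stay bounded or diverge.

Section \ref{s3} gives a H\"older estimate for $w$ that is independent of $A$. We take differences along the symmetries of the half-space and use the long-range part of the operator as a positive zeroth-order term. The long-range part is used in this way for interior estimates by Lee, Ok and Song \cite{LOS}.

If $A$ stays bounded, the limit solves the nonlinear equation in a half-space. In Section \ref{s4}, a Phragm\'en--Lindel\"of principle for its increments shows that it is one-dimensional and has a sign. If $A$ diverges, the limit solves the linearized equation. In Section \ref{s5} we classify its solutions by excluding complex zeros of a Mellin symbol. Section \ref{s6} proves the estimate, and Section \ref{s7} its optimality.

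\medskip\noindent{\bf Notation.}
We write $\cL=(-\Delta)^s_p$, $J(t)=|t|^{p-2}t$, $K(z)=|z|^{-N-sp}$, $d\mu=K(x-y)\,dx\,dy$, $\delta u=u(x)-u(y)$ and $[u]^p=\iint|\delta u|^pd\mu$. Further, $x=(x',x_N)$, $e=e_N$, $\jb x=1+|x|$, and
\[H=\{x_N>0\},\qquad U=(x_N)_+^s,\qquad\beta=\frac{sp}{p-1}\in(s,2s),\qquad\omega(y)=\Big(\frac{\jb y}{|y_N|}\Big)^{1-s}.\]
Note that $\omega\ge1$ and $\int_{B_R}\omega\le CR^N$ for $R\ge1$. Given $A\in\R$, we put $m=(1+|A|)^{p-2}$. Constants never depend on $A$.

\section{Preliminaries}\label{s2}

We say that $u$ has \emph{finite tail} if ${\rm tail}(u)^{p-1}=\int|u|^{p-1}\jb y^{-N-sp}dy<\infty$. If also $u\in W^{s,p}_{\rm loc}(D)$, then $\cL u$ is defined in $D$ by $\langle\cL u,\varphi\rangle=\iint J(\delta u)\delta\varphi\,d\mu$. This agrees with the pointwise formula where $u$ is $C^2$. Modifying $u$ away from $D$ changes $\cL u$ in $D$ as that formula predicts \cite[Proposition 2.6]{IMS2}. We use three known facts.
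\begin{itemize}
\item[(F1)] $\cL U=0$ in $H$ \cite[Section 3]{IMS1}.
\item[(F2)] If $D$ is a ball or an annulus, its torsion function, i.e.\ the solution $\psi_D\in W^{s,p}_0(D)$ of $\cL\psi_D=1$, is comparable to ${\rm d}_D^s$ (\cite[Theorem 4.4]{IMS1}, \cite[Lemma 2.3]{IMS2}).
\item[(F3)] Fix $s_1$ with $s<s_1<\min\{1,(sp-N/q)/(p-1)\}$. If $\cL u=f$ in $B_1$, then by \cite[Theorem 1.4]{BLS}
\[\|u\|_{C^{s_1}(B_{1/2})}\le C\big(\|u\|_{L^\infty(B_1)}+{\rm tail}(u)+\|f\|_{L^q(B_1)}^{1/(p-1)}\big).\]
\end{itemize}
We write $J(a)-J(b)=\fa(a,b)(a-b)$, where $\fa$ is continuous and comparable to $(|a|+|b|)^{p-2}$. We also need the elementary inequalities
\begin{equation}\label{elem}
|J'(a-b)-J'(a)|\le C|b|\,X^{p-3},\qquad|J(a-b)-J(a)+J(b)|\le C|a||b|\,X^{p-3},
\end{equation}
where $X=|a|$ if $p\le3$ and $X=|a|+|b|$ if $p>3$.

\begin{lemma}[Comparison]\label{comp}
Let $D$ be bounded. Suppose that for all $l>0$ the function $\varphi=(u-v-l)_+$ lies in $W^{s,p}_0(D)$ and
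\[\langle\cL u-\cL v,\varphi\rangle\le\Lambda[\varphi]\,|\{\varphi>0\}|^{1/p'-1/q}.\]
Then $u\le v+C\Lambda^{1/(p-1)}$. If $\langle\cL u-\cL v,\varphi\rangle\le\int f\varphi$, this applies with $\Lambda=C\|f\|_q$.
\end{lemma}
\begin{proof}
The left side is at least $c[\varphi]^p$. Put $S=\{\varphi>0\}$. Since $\int_{S^c}K(x-y)dy\ge c|S|^{-sp/N}$, we have $\|\varphi\|_p\le C|S|^{s/N}[\varphi]$. Hence $Y(l)=\int\varphi$ satisfies
\[Y\le C\Lambda^{\frac1{p-1}}(-Y')^{1+\theta},\qquad\theta=\frac sN-\frac1{q(p-1)}>0.\]
Integrating, and using $-Y'\le|D|$, we see that $Y$ vanishes for $l\ge C\Lambda^{1/(p-1)}$. The last assertion follows from H\"older's inequality, as $q>2>p'$.
\end{proof}

\begin{lemma}\label{bdry}
Let $D\subset B_2\cap H$ be open. Assume $|u|\le1$ in $\R^N$, $u=0$ in $B_2\setminus D$ and $|\cL u|\le1+|f|$ in $D$. Assume also that $u\in C(B_2)$, or that $u\in W^{s,p}(\R^N)$ and the inequality can be tested in $W^{s,p}_0(D)$. Then $|u|\le C(U+\|f\|_q^{1/(p-1)})$ in $B_1$.
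\end{lemma}
\begin{proof}
For $z\in B_1\cap\partial H$ let $B^j=B_{j/4}(z-e/4)$, and let $\psi$ be the torsion function of $B^4\setminus\overline{B^1}$. For a small fixed $\eps$, the function $\Psi=\psi+\eps\one_{(B^3)^c}$ satisfies $\cL\Psi\ge1/2$ in $B^2\setminus\overline{B^1}$ and $\Psi\ge c$ outside $B^2$. Compare $\pm u$ with $C\Psi$ in $D\cap B^2$, and use (F2) at the points $z+te$.
\end{proof}

The next energy estimate also controls an unknown constant in the equation.

\begin{lemma}\label{cacc}
Let $B''\Subset B'\Subset B\Subset H$ be balls, and let $u=AU+w\in W^{s,p}(B)$ with $|w|\le\Lambda$ in $B$. Suppose that $T\in\R$, $\|h\|_{L^q(B')}\le\Lambda m$, and
\[\iint_{B\times B}\fa(\delta u,A\delta U)\,\delta w\,\delta\varphi\,d\mu=\int(T+h)\varphi\qquad\text{for all }\varphi\in W^{s,p}_0(B').\]
Then $|T|+\iint_{B''\times B''}\fa(\delta u,A\delta U)|\delta w|^2d\mu\le Cm$.
\end{lemma}
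\begin{proof}
Changing signs, assume $T\le0$. Take $\varphi=\eta^p(w+\Lambda+1)$, with $\eta$ a cutoff between $B''$ and $B'$. The right side is at most $Cm-c|T|$. With $\bar\eta=\max\{\eta(x),\eta(y)\}$,
\[\delta w\,\delta\varphi\ge\bar\eta^p|\delta w|^2-C\bar\eta^{p-1}|\delta\eta||\delta w|.\]
Distinguishing whether or not $\bar\eta|\delta w|\ge2C|\delta\eta|$, we get
\[\fa\,\delta w\,\delta\varphi\ge\tfrac12\bar\eta^p\fa|\delta w|^2-C(|A\delta U|^{p-2}+|\delta\eta|^{p-2})|\delta\eta|^2.\]
The last term is $O(m|x-y|^p)$, and integration concludes the proof.
\end{proof}

\begin{lemma}[Localization]\label{loc}
Let $B'\Subset B$ be concentric balls and $0<\rho<1$. Let $k$ be symmetric, with $0\le k\le\Lambda|x-y|^{-N-2s}\one_{\{|x-y|<\rho\}}$. Suppose that $W_+$ is bounded in $B$ and
\[\iint_{B\times B}k\,\delta W\,\delta(\eta^2W_+)\,dx\,dy+\int\eta^2W_+^2\le0\]
for all $\eta\in C_c^\infty(B)$ supported at distance greater than $\rho$ from $\partial B$. Then $\int_{B'}W_+^2\le C_n\rho^n\int_BW_+^2$ for every $n$.
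\end{lemma}
\begin{proof}
With $Z=W_+$ we have $\delta W\delta(\eta^2Z)\ge\delta Z\,\delta(\eta^2Z)\ge-Z(x)Z(y)|\delta\eta|^2$. Hence
\[\int\eta^2Z^2\le C\rho^{2-2s}\|\nabla\eta\|_\infty^2\int_{{\rm supp}\,\eta+B_\rho}Z^2.\]
For small $\rho$, iterate over finitely many balls between $B'$ and $B$. For the other $\rho$ the claim is trivial.
\end{proof}

To apply this lemma we split the kernel. Fix a radial $\chi\in C_c^\infty(B_1)$ with $0\le\chi\le1$ and $\chi=1$ in $B_{1/2}$, and set $K_\rho=\chi(\cdot/\rho)K$ and $K^\rho=K-K_\rho$.

\begin{lemma}\label{smooth}
If $\|w\|_{C^2(B_{1/2}(e))}\le\Lambda$ and $|w|\le\Lambda\min\{(1+|A|)\jb y^s,\jb y^\beta\omega\}$, then $|\cL(AU+w)(e)|\le Cm$.
\end{lemma}
\begin{proof}
Subtract $\cL(AU)(e)=0$. Outside $B_{1/2}(e)$ the integrand is $O(m\jb y^{\beta-2s-N}\omega)$, which is integrable. Inside, the bound is standard for bounded $A$. For large $|A|$, put $V_\theta=U+\theta w/A$ and $\xi=\nabla V_\theta(e)$, so that $|\xi|\simeq1$. The inner contribution is
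\[2|A|^{p-2}\int_0^1{\rm PV}\!\int_{B_{1/2}}J'\big(V_\theta(e)-V_\theta(e+z)\big)\big(w(e)-w(e+z)\big)K(z)\,dz\,d\theta.\]
By \eqref{elem}, the integrand differs from the odd function $-J'(\xi\cdot z)(\nabla w(e)\cdot z)K(z)$ by at most $C(|z|^p+|z|^3|\xi\cdot z|^{p-3})K(z)$. This is integrable because $p>2$.
\end{proof}

\section{The interior estimate}\label{s3}

We call $u$ \emph{$A$-flat}, with constant $\Lambda$, if it has finite tail and $w=u-AU$ satisfies
\begin{equation}\label{flat}
|w(y)|\le\Lambda\min\big\{\jb y^\beta+|A|\jb y^s,\ \jb y^\beta\omega(y)\big\}\qquad\text{in }\R^N.
\end{equation}
Constants in this section depend on $\Lambda$, but not on the size of the tail, which \eqref{flat} just fails to control. For $R\ge1$, the function $R^{-\beta}u(R\,\cdot)$ is $AR^{s-\beta}$-flat with the same $\Lambda$.

For $|\tau|\le C(1+|A|)$ set
\[E(\tau,y)=J(\tau-u(y))-J(\tau-AU(y)),\qquad T(R)=\int_{|y|>R}J(w)K\,dy.\]
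Let $\sigma=\max\{s(p-2)+\beta,\,s+(p-2)\beta\}<sp$. By \eqref{elem} and \eqref{flat},
\begin{equation}\label{E}
|E(\tau,y)+J(w(y))|\le Cm\jb y^\sigma\omega,\qquad|J(w(y))|\le Cm\jb y^{sp}\omega.
\end{equation}
Hence, for $R\ge1$ and $|x|\le R/2$,
\begin{equation}\label{far}
\Big|\int_{|y|>R}E(\tau,y)K(x-y)\,dy+T(R)\Big|\le Cm\Big(R^{\sigma-sp}+\frac{|x|}R\Big).
\end{equation}
Moreover, for $x$ in a compact subset of $H$,
\begin{equation}\label{E2}
J(\delta u)-J(A\delta U)=E(u(x),y)+O\big(m\jb y^{s(p-2)}\big).
\end{equation}

\begin{lemma}\label{basic}
Let $u$ be $A$-flat, with $\cL u=f$ in a ball $B\Subset H$ and $\|f\|_q\le\Lambda$. Then for $B'\Subset B$
\[|T(1)|+\iint_{B'\times B'}\fa(\delta u,A\delta U)|\delta w|^2d\mu\le Cm,\qquad\|u\|_{C^{s_1}(B')}\le C(1+|A|).\]
\end{lemma}
\begin{proof}
Subtract $\cL(AU)=0$. By \eqref{E}--\eqref{E2}, Lemma \ref{cacc} applies in slightly smaller balls with $T=2T(1)$. This gives the first bound. Then \eqref{far} shows that $\cL(u\one_{B_R})=f+O((1+|A|)^{p-1})$ in $B$, for a fixed large $R$. Now use (F3).
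\end{proof}

Consider the maps $gx=\lambda x+\xi$ with $\lambda>0$ and $\xi\in\partial H$. Set $|g|=|\lambda-1|+|\xi|$ and $u_g=\lambda^{-s}u\circ g$. Then $U_g=U$ and $\cL u_g=\lambda^s(\cL u)\circ g$.

\begin{proposition}\label{int}
Let $u$ be $A$-flat, with $\cL u=f$ in $B_{3/4}(e)$ and $\|f\|_q\le\Lambda$. Then
\[\|u-AU\|_{C^{s/(p-1)}(B_{1/8}(e))}\le C.\]
\end{proposition}
\begin{proof}
By Lemma \ref{basic} and a change of sign, we may assume that $A$ is large and positive. Let $|g|\le r$ with $r$ small.

{\bf Step 1 (the reaction).} Let $\tilde u\in u+W^{s,p}_0(B_{1/2}(e))$ solve $\cL\tilde u=\lambda^sf\circ g$ in $B_{1/2}(e)$. For $\varphi\in W^{s,p}_0(B_{1/2}(e))$ we have $\|\varphi\circ g^{-1}-\varphi\|_p\le Cr^s[\varphi]$, as one sees by comparing both values with the mean of $\varphi$ on $B_r(x)$. Therefore
\[|\langle\cL\tilde u-\cL u,\varphi\rangle|=\Big|\int f\,(\lambda^{s-N}\varphi\circ g^{-1}-\varphi)\Big|\le Cr^s[\varphi]\,|\{\varphi\ne0\}|^{1/p'-1/q}.\]
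Lemma \ref{comp} gives $\eps:=\|\tilde u-u\|_\infty\le Cr^{s/(p-1)}$.

{\bf Step 2 (long range).} Define $\rho$ by $\rho^{N+sp+1}=r^{1-s}$, and set
\[F[v](x,\tau)=2\int J(\tau-v(y))K^\rho(x-y)\,dy,\qquad x\in B_{1/2}(e).\]
The values of $u$ on $B_{1/4}(2e)$ and on $B_{1/4}(3e)$ differ by at least $cA$. Hence
\begin{equation}\label{mass}
\partial_\tau F[u](x,\tau)\ge cm\qquad\text{for all }\tau\in\R.
\end{equation}
Let $\Gamma(x,\tau,\rho)=2\int E(\tau,y)K^\rho(x-y)dy$. A change of variables gives
\[F[u_g](x,\tau)-F[u](x,\tau)=\lambda^s\Gamma(gx,\lambda^s\tau,\lambda\rho)-\Gamma(x,\tau,\rho).\]
For $|x|\le2$ and $A/4\le\tau\le4A$ we claim that
\[|\Gamma|+|\nabla_x\Gamma|+|\partial_\rho\Gamma|+A|\partial_\tau\Gamma|\le Cm\rho^{-N-sp-1}.\]
For the first three terms, use \eqref{E}, \eqref{far} and $|T(1)|\le Cm$. For the last one, \eqref{elem} gives
\[|\partial_\tau E|\le CA^{p-3}\omega\cdot\begin{cases}\jb y^{(p-2)\beta}&\text{if }p>3,\\ |\tau/A-U(y)|^{p-3}\jb y^\beta&\text{if }p\le3.\end{cases}\]
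Both bounds are integrable against $\jb y^{-N-sp}$, uniformly in $\tau/A$; in the second case integrate first in $y'$. This proves the claim. Since $A/2\le u_g(x)\le2A$, we conclude that
\begin{equation}\label{err}
|F[u_g](x,u_g(x))-F[u](x,u_g(x))|\le Cmr^s.
\end{equation}

{\bf Step 3 (short range).} Let $W=\tilde u-u_g-\eps-C_1r^s$, with $C_1$ large. Where $W>0$, \eqref{mass} and \eqref{err} give
\[F[\tilde u](x,\tilde u(x))\ge F[u](x,\tilde u(x)-\eps)\ge F[u_g](x,u_g(x))+cmW(x).\]
Test $\cL\tilde u-\cL u_g=0$ with $\eta^2W_+$. We obtain the hypothesis of Lemma \ref{loc} in $B_{3/8}(e)$, with $k=(cm)^{-1}\fa(\delta\tilde u,\delta u_g)K_\rho$. The upper bound for $k$ follows from Lemma \ref{basic}, applied to $u$ and $\tilde u$. Also $|W|\le C$ there, because $u-u_g=w-w_g$. The same reasoning applies to $u_g-\tilde u-\eps-C_1r^s$. Hence
\[\int_{B_{1/4}(e)}\big(|w-w_g|-Cr^{s/(p-1)}\big)_+^2\le Cr^{N+2}.\]
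Put $v=w/U$, so that $v\circ g-v=(w_g-w)/U$. The mean of $|v\circ g-v|$ on any ball $B_{cr}(x_0)\subset B_{1/4}(e)$ is then at most $Cr^{s/(p-1)}$. For fixed $x$ in this ball, $g\mapsto gx$ is affine with Jacobian $x_N$, and the image of $\{|g|\le r\}$ contains the ball if $c$ is small. Averaging in $g$, the mean oscillation of $v$ on the ball is at most $Cr^{s/(p-1)}$. Campanato's theorem concludes the proof.
\end{proof}

Let $k_0=J'(\delta U)K(x-y)\le C|x-y|^{-N-2s}$. Consider $w\in C(H)$ that vanishes outside $H$, with $|w|\le C\jb y^\beta\omega$ and $k_0|\delta w|^2\in L^1_{\rm loc}(H\times H)$. We say that $w$ solves the \emph{linearized equation} if
\begin{equation}\label{lin}
\iint k_0\,\delta w\,\delta\varphi\,dx\,dy=0\quad\text{for all Lipschitz $\varphi$ with compact support in $H$.}
\end{equation}

\begin{lemma}[Linearization]\label{limit}
Let $u_k=A_kU+w_k$ be $A_k$-flat with a fixed $\Lambda$, where $A_k\to+\infty$ and $w_k\to0$ a.e.\ outside $H$. Assume that $\cL u_k\to0$ in $L^q(B)$ for each ball $B\Subset H$. Then a subsequence of $w_k$ converges, locally uniformly in $H$, to a solution of \eqref{lin}.
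\end{lemma}
\begin{proof}
Compactness follows from Proposition \ref{int}, applied to $(u_k)_g$ for each fixed $g$. The limit has finite local energy by Lemma \ref{basic} and Fatou's lemma. We know that
\[A_k^{2-p}\iint\fa(\delta u_k,A_k\delta U)\,\delta w_k\,\delta\varphi\,d\mu\to0.\]
On $\{|x-y|>\rho,\ |x|,|y|<R\}$ we pass to the limit by dominated convergence. The set $\{|x-y|\le\rho\}$ contributes $O(\rho^{1-s})$, by the Cauchy--Schwarz inequality and Lemma \ref{basic}. The same lemma, applied to $R^{-\beta}u_k(R\,\cdot)$, gives
\[\limsup_kA_k^{2-p}|T_k(R)|\le CR^{(s-\beta)(p-2)}.\]
By \eqref{far} and \eqref{E2}, the remaining region is therefore negligible as $R\to\infty$.
\end{proof}

\section{The nonlinear Liouville theorem}\label{s4}

A function of growth $\jb x^\beta$ may have infinite tail. We therefore work modulo constants, in the spirit of \cite{DSV}. Fix $b>\beta$ with $(p-2)b<sp$ and $(p-1)b<sp+1$. For $|u|\le C\jb x^b$, the integral
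\[F(x,\tau)=2\int\big[J(\tau-u(y))K^\rho(x-y)+J(u(y))K(y)\one_{\{|y|>1\}}\big]dy\]
converges absolutely. Let $\cL_\rho$ be the operator with kernel $K_\rho$, and put $\cL^\circ u=\cL_\rho u+F(\cdot,u)$. This does not depend on $\rho$. If $u$ has finite tail, then $\cL^\circ u=\cL u+2\int_{|y|>1}J(u)K$.

An \emph{entire solution} is a function $u\in C(\R^N)\cap W^{s,p}_{\rm loc}(H)$, vanishing outside $H$, such that $|u|\le C\jb x^\beta$ and $\cL^\circ u$ is constant in $H$. This class is invariant under $u\mapsto cu(R\,\cdot)$.

\begin{lemma}\label{cs}
If an entire solution satisfies $|u|\le\jb x^b$, then $|\cL^\circ u|+\|u\|_{C^s(B_{10})}\le C(N,p,s)$.
\end{lemma}
\begin{proof}
Lemma \ref{cacc} with $A=0$ bounds the constant $\cL^\circ u$. Hence $|\cL(u\one_{B_{100}})|\le C$ in $B_{50}\cap H$, and Lemma \ref{bdry} gives $|u|\le CU$ in $B_{20}$. By (F3), rescaled, $[u]_{C^s(B_{x_N/4}(x))}\le C$ for $x\in B_{10}\cap H$. These two bounds imply the claim.
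\end{proof}

For an entire solution $u\not\equiv0$, let $M(r)=\sup_{B_r}|u|$. Call $r$ \emph{good} if $M(r)>0$ and $M(\lambda r)\le\lambda^bM(r)$ for all $\lambda\ge1$. For large $R$, a maximum point of $r^{-b}M(r)$ on $[R,\infty)$ is good, and it satisfies
\begin{equation}\label{good}
R\le r\le CR^{b/(b-\beta)}.
\end{equation}
At a good scale, Lemma \ref{cs} applies to $\bar u=u(r\,\cdot)/M(r)$. In particular, the set $G=B_1\cap\{|\bar u|\ge3/4\}$ has measure at least $c(N,p,s)>0$.

\begin{proposition}[Phragm\'en--Lindel\"of principle]\label{pl}
There is $\eps_0=\eps_0(N,p,s)>0$ with the following property. If $u$ is an entire solution with $|u|\le C\jb x^{1+\eps_0}$, and $h\in\overline H$, then
\[u(x+h)-u(x)\le\sup_{y\notin H}u(y+h)\qquad\text{for all }x\in\R^N.\]
\end{proposition}
\begin{proof}
Let $l$ be larger than the right side, so that $l>0$, and put $W=u(\cdot+h)-u-l$. Then $W_+$ vanishes near $H^c$, so the test functions below have compact support in $H$. Let $Q\ge2$ be a constant to be chosen, and set $\eps_0=1/(2Q)$ and $I(r)=\int_{B_r}W_+^Q$. Suppose that $W_+\not\equiv0$.

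{\bf Step 1 (a growth exponent independent of $Q$).} Let $r$ be large and good. Put $\bar h=h/r$, $\bar W=W(r\,\cdot)/M(r)$ and $\rho=r^{-\eps_0/(1+sp)}$, and let $F$ be associated with $\bar u$. For $x\in B_3$ and bounded $\tau$ we have $|\nabla_xF|\le C\rho^{-1-sp}$. Also $\partial_\tau F\ge c$, because $\bar u=0$ on $B_1\setminus H$ and $|\bar u|\ge3/4$ on $G$. Hence
\[F(x+\bar h,\bar u(x+\bar h))-F(x,\bar u(x))\ge c\big(\bar W(x)-Cr^{\eps_0-1}\big)\]
at those $x\in B_2$ where the right side is positive. We subtract the equations at $x+\bar h$ and at $x$. Lemmas \ref{cs} and \ref{loc} give $\int_{B_1}(\bar W-Cr^{\eps_0-1})_+^2\le C_nr^{-n}$ for all $n$. Since $\bar W\le C$ in $B_1$, it follows that
\[I(r)\le Cr^N\big(M(r)r^{\eps_0-1}\big)^Q\le Cr^{N+1}.\]
By \eqref{good}, $I(R)=O(R^{L_0})$ with $L_0=(N+1)b/(b-\beta)$.

{\bf Step 2 (a common scale).} From now on constants depend only on $N,p,s$. Fix $\theta>0$ with $\beta+\theta L_0<b$, and put $L=b/\theta$. Let $r$ maximize $r^{-b}M(r)I(r)^\theta$ on $[R_0,\infty)$, with $R_0\ge|h|$ large. Since $M$ and $I$ are nondecreasing, $r$ is good and $I(\lambda r)\le\lambda^LI(r)$ for $\lambda\ge1$. So a positive multiple $Z$ of $\bar W_+$ satisfies
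\[\int_{B_1}Z^Q=1,\qquad\int_{B_\lambda}Z^Q\le\lambda^L\quad(\lambda\ge1).\]
Subtracting the two equations now gives
\[\iint k\,\delta\bar W\,\delta\varphi\,dx\,dy=0,\qquad k=\fa\big(\delta\bar u(\cdot+\bar h),\delta\bar u\big)K(x-y).\]
Indeed, the subtracted constants cancel, and translating the variable in an integral over $B_R$ produces an error $O(1/R)$. The resulting integral converges absolutely, since $|u(y+h)-u(y)|=O(\jb y^{\beta-s})$ by Lemma \ref{cs} applied to $R^{-\beta}u(R\,\cdot)$.

We have $k\le C|x-y|^{-N-2s}$ on $B_4\times B_4$ and $k\ge c|\delta\bar u|^{p-2}$ on $B_1\times B_1$. For $x\in B_2$ and $|y|>4$ we have $k\le C|y|^{-N-\sigma_0}$, where $\sigma_0=sp-(p-2)b>0$.

{\bf Step 3 (large powers).} Take $\varphi=\eta^2Z^{Q-1}$, with $\eta$ a cutoff between $B_1$ and $B_2$. Then $\iint k\,\delta Z\,\delta\varphi\le0$. For $0\le t<1$ and $\nu=t^{Q-1}$ we have
\[a_1^2-\nu a_2^2\ge-\frac\nu{1-\nu}(a_1-a_2)^2,\qquad Q(1-t)\nu\le2(1-\nu).\]
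Consequently $Q\,\delta Z\,\delta\varphi\ge-2|\delta\eta|^2\max\{Z(x),Z(y)\}^Q$. We use this on $(B_4\times B_4)\setminus(B_1\times B_1)$.

For $|y|>4$, put $\nu=|y|^{L/(Q-1)}$. Young's inequality gives, for $Q$ large,
\begin{align*}
QZ(x)^{Q-1}(Z(y)-Z(x))&\le\nu^{1-Q}Z(y)^Q+Q(\nu-1)Z(x)^Q\\
&\le|y|^{-L}Z(y)^Q+C|y|^{\sigma_0/2}Z(x)^Q.
\end{align*}
Altogether,
\begin{equation}\label{Q}
Q\iint_{B_1\times B_1}|\delta\bar u|^{p-2}\,\delta Z\,\delta(Z^{Q-1})\,dx\,dy\le C.
\end{equation}
Restricting \eqref{Q} to $y\notin H$ gives $\int_{B_1\cap\{|\bar u|\ge1/2\}}Z^Q\le C/Q$. In particular $Z^Q\le C/Q$ on a set $G'\subset G$ with $|G'|\ge c$.

Let $x\in B_1$ satisfy $|\bar u(x)|<1/2$ and $Z(x)^Q\ge Q^{-1/2}$, and let $y\in G'$. For large $Q$, the ratio $t=Z(y)/Z(x)$ satisfies $t^Q\le Q^{-1/4}$, so $Q(1-t)(1-t^{Q-1})\ge c\log Q$. By \eqref{Q}, the integral of $Z^Q$ over such $x$ is at most $C/\log Q$. Therefore
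\[1=\int_{B_1}Z^Q\le\frac CQ+\frac C{\sqrt Q}+\frac C{\log Q}.\]
This is false for $Q=Q(N,p,s)$ large.
\end{proof}

\begin{theorem}\label{liou}
Let $u$ be an entire solution. If $u\ge0$, or if $|u|\le C\jb x^{1+\eps_0}$, then $u$ is a multiple of $U$.
\end{theorem}

For nonnegative solutions with finite tail, this classification is due to Nystr\"om \cite{N}, including the exclusion of a constant created by escaping tails. We give a short proof adapted to our class.

\begin{proof}
{\bf Step 1 (sign).} Assume the growth condition. Proposition \ref{pl} with $h\in\partial H$ shows that $u=u(x_N)$. With $h$ normal to $\partial H$, it gives $u(t+t')-u(t)\le\max_{[0,t']}u$. Suppose that $u$ takes a positive value $a$, for the first time at $t_0$. For $0<t<t_0$,
\[a-u(t)\le\max_{[0,t_0-t]}u<a,\]
so $u>0$ in $(0,t_0)$. The same applies to $-u$. Hence $u$ cannot change sign, and we may assume $u\ge0$, $u\not\equiv0$.

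{\bf Step 2 (growth).} Here we only use $u\ge0$. Let $u_R=R^{-\beta}u(R\,\cdot)$. By Lemma \ref{cs}, the constants
\[\cL^\circ u_R=\cL^\circ u-2\int_{1<|y|<R}u^{p-1}K\]
are bounded. So $u$ has finite tail, and $\cL u=\cL u_R$ is a constant. The functions $u_R$ are locally bounded in $C^s$, and $\int_{|y|>\eps}u_R^{p-1}K\to0$ for each $\eps>0$. Hence $u_R\to0$ locally uniformly, and passing to the limit shows that $\cL u=0$.

At a good scale $r$, Lemma \ref{cs} gives $G\subset\{x_N\ge4c\}$ for a fixed $c>0$. Let $D=B_c(ce)$. For a small fixed $\eps$, the function $\eps\psi_D+\frac34\one_G$ is a subsolution in $D$, so it lies below $\bar u$. Evaluating at $e/r$ gives $M(r)\le Cu(e)r^s$. If $r$ maximizes $r^{-b}M(r)$ on $[R,\infty)$, then $M(R)\le(R/r)^bM(r)\le CR^s$. Thus $u=u(x_N)$ by Step 1, and $u\le CU$ by Lemma \ref{cs} applied to $R^{-s}u(R\,\cdot)$.

{\bf Step 3 (one dimension).} Integrating out $y'$, we may work on the line. Let $a=\limsup_{t\to\infty}u(t)/t^s$. Comparison on intervals $(0,R)$ gives $u\le aU$. Choose $R_j\to\infty$ so that $u_j=R_j^{-s}u(R_j\,\cdot)$ converges locally uniformly and $u_j(1)\to a$.

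The limit is $aU$. Otherwise, for large $j$, we would have $u_j\le aU-c$ on a compact interval $S\not\ni1$. For a bump $\eta$ supported near $1$ and a small $\eps$, the function $aU-c\one_S-\eps\eta$ is a supersolution near ${\rm supp}\,\eta$. Comparison would then contradict $u_j(1)\to a$.

Now let $\Psi_j$ equal $(a-\eps)U$ for $t<2$ and $u_j$ for $t\ge2$. By dominated convergence, $\cL\Psi_j<0$ in $(0,1)$ for large $j$. Also $\Psi_j\le u_j$ outside $(0,1)$. Hence $u\ge(a-\eps)U$ in $(0,R_j)$, and so $u=aU$.
\end{proof}

\section{The linear Liouville theorem}\label{s5}

Let $w=U\cdot V(\log x_N)$ with $V$ smooth. In \eqref{lin}, integrate out the tangential variables, subtract $V$ times the equation of $U$, and put $y_N=x_Ne^{\pm t}$. The equation becomes
\[\mathcal MV(x):=\int_0^\infty\big[V(x+t)-V(x)+e^{-t}(V(x-t)-V(x))\big]\kappa(t)\,dt=0,\]
where $\kappa(t)=e^{-st}(1-e^{-st})^{p-2}(1-e^{-t})^{-1-sp}$. For $-1-s<\re z<s$ we have $\mathcal Me^{zx}=\fm(z)e^{zx}$, with
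\[\fm(z)=2\int_0^\infty\big[\cosh((z+\tfrac12)t)-\cosh\tfrac t2\big]e^{-t/2}\kappa(t)\,dt.\]
Since $\fm(-1)=0$, the function $\Phi=x_N^{s-1}\one_H$ solves \eqref{lin}. Positivity of $\kappa$ excludes non-real zeros for $-1\le\re z\le0$. To the right of the origin a finer argument is needed.

\begin{lemma}\label{zeros}
In the strip $-1<\re z\le s/(p-1)$, the only zero of $\fm$ is $z=0$, and it is simple.
\end{lemma}
\begin{proof}
Clearly $\fm'(0)>0$ and $\fm>0$ on $(0,s)$. Also $\re\fm(z)<0$ if $-1<\re z\le0$ and $z\neq0$. Suppose that $\fm(a+i\tau)=0$ with $0<a\le s/(p-1)$ and $\tau>0$.

{\bf Step 1 (reduction to a product).} Put $\lambda=a+\frac12$ and $\nu(t)=2\sinh(\lambda t)e^{-t/2}\kappa(t)$. The imaginary part of the equation is $\int\nu\sin\tau t\,dt=0$. In the real part we use $\cosh\lambda t\ge\sinh\lambda t$ and $\cosh\lambda t-\cosh\frac t2\le(1-e^{-at})\sinh\lambda t$. This gives $\int\nu(e^{-at}-\cos\tau t)dt\le0$. With $c=a/\tau$, therefore,
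\begin{equation}\label{neg}
\int_0^\infty\nu(t)\big(e^{-at}-\cos\tau t+c\sin\tau t\big)dt\le0.
\end{equation}
Let $\zeta=a/s$ and $y=\tau/s$. We have
\[\nu(t)=t\,e^{-(s-a)t}(1-e^{-st})^{p-2}(1-e^{-t})^{-1-sp}\int_0^{2\lambda}e^{-rt}dr.\]
Expanding $(1-e^{-t})^{-1-sp}$, we see that $\nu(t/s)$ is a positive superposition of the functions $te^{-xt}(1-e^{-t})^{p-2}$ with $x\ge1-\zeta$. The Laplace transform of such a function is $-\partial_XB(x+X,p-1)$, where $B$ is the Beta function.

Write $p-1=n+\vartheta$, with $n\ge1$ an integer and $0<\vartheta\le1$. Then $\zeta<1/n$, and
\[B(X,p-1)=\frac{\Gamma(p-1)}{\Gamma(\vartheta)}\frac{B(X+n,\vartheta)}{X(X+1)\cdots(X+n-1)},\qquad B(X+n,\vartheta)=\sum_{i\ge0}\frac{c_i}{X+n+i},\]
with $c_i\ge0$. Each Laplace transform above is thus a positive combination of products $\prod_{j=-1}^n(x_j+X)^{-1}$, where
\[x_{-1}\ge1-\zeta,\qquad x_j\ge j+1-\zeta\quad(0\le j\le n).\]
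To contradict \eqref{neg}, it suffices to prove for each such product that
\[\Pi:=\re\Big[(1+ic)\prod_j\frac{x_j+\zeta}{x_j-iy}\Big]<1.\]

{\bf Step 2 (angles).} Put $\theta_j=\arctan(y/x_j)$, $\theta=\sum\theta_j$, $\phi=\arctan c$ and $h(t)=\cos t+c\sin t$. Then $\Pi=h(-\theta)\prod h(\theta_j)$. On $|t-\phi|<\pi/2$ we have $h>0$ and $(\log h)''\le-1$, so $\log h(t)\le ct-t^2/2$.

Suppose that $\Pi\ge1$. Then $h(-\theta)>0$, so there is $\Theta\in2\pi\mathbb Z$ such that $\theta_*=\Theta-\theta$ satisfies $|\theta_*-\phi|<\pi/2$. With $S=\theta_*^2+\sum\theta_j^2$ we get $0<S\le2c\Theta$. In particular $\Theta\ge2\pi$. Since $\Theta^2\le(n+3)S$, we have $\Theta\le2c(n+3)$. Recalling that $c=\zeta/y$, we find
\begin{equation}\label{ang}
y<\frac{n+3}{\pi n},\qquad Sy^2<\frac{4(n+3)}{n^2}.
\end{equation}
Note also that $\theta_j+\phi<\pi/2$, and hence $\theta_j+\theta_*<\pi$, whenever $x_j>\zeta$.

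If $n=1$, then $x_1>\zeta$. So $\Theta=(\theta_{-1}+\theta_0)+(\theta_1+\theta_*)<2\pi$, a contradiction.

If $n\ge2$, then $x_{-1}>\frac12>\zeta$ and $x_j>j+\frac12$ for $j\ge0$. Hence $\theta_{-1}+\theta_0+\theta_*<3\pi/2$, and
\[\frac\pi2<\sum_{j=1}^n\theta_j\le y\log(n+1)<\frac{n+3}{\pi n}\log(n+1).\]
This is false for $2\le n\le10$, where $(1+3/n)\log(n+1)\le\log11+\frac32\log3<4.1$.

Finally, let $n\ge11$. From $\pi<\theta\le y(4+\log(n+1))$ we get $\phi\le\zeta/y<1/5$. Thus $\theta>3\pi/2-1/5>4$. On the other hand, $\theta_j\le\theta_j^{1/2}(y/x_j)^{1/2}$, and
\[\sum_jx_j^{-2/3}\le2^{5/3}+\int_1^{n+1}t^{-2/3}dt\le3.1\,(n+1)^{1/3}.\]
H\"older's inequality and \eqref{ang} give
\[\theta^4\le Sy^2\Big(\sum_jx_j^{-2/3}\Big)^3\le120\,\frac{(n+1)(n+3)}{n^2}<167<4^4,\]
again a contradiction.
\end{proof}

\begin{theorem}\label{linliou}
A solution of \eqref{lin} with $|w|\le C\jb y^\beta$ is a multiple of $U$.
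\end{theorem}
\begin{proof}
It suffices to treat the averages $\int w_g\,\varrho(g)\,dg$, with $\varrho$ smooth and compactly supported, since they approximate $w$. These are solutions, smooth in $H$. Applying $\partial_i$ $(i<N)$ or $x\cdot\nabla$ produces another such average. So we may assume that all these derivatives of $w$, of any order, are solutions of size $O(\jb y^\beta)$.

{\bf Step 1 (one dimension).} Let $w=UV(\log x_N)$. Then $V$ and all its derivatives are $O(e^{-sx}+e^{sx/(p-1)})$. As $|{\rm Im}\,z|\to\infty$, the function $-\re\fm(z)$ stays above a positive constant, locally uniformly for $\re z\in(-1,s)$. Indeed, near $t=0$ its integrand is at least $-Ct^2\kappa(t)$, and elsewhere the Riemann--Lebesgue lemma applies. By Lemma \ref{zeros}, there are $a_-\in(-1,-s)$ and $a_+\in(s/(p-1),s)$ such that $0$ is the only zero of $\fm$ with $a_-\le\re z\le a_+$.

With a smooth cutoff, write $V=V^++V^-$, where $V^\pm$ vanishes near $\mp\infty$. The function $Y=\mathcal MV^+=-\mathcal MV^-$ and its derivatives are $O(e^{ax})$ for $a$ near $a_+$ and for $a$ near $a_-$. So $\hat Y(z)=\int Ye^{-zx}dx$ is holomorphic and rapidly decreasing in the closed strip between them. By Laplace inversion,
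\[V(x)=\frac1{2\pi i}\Big(\int_{\re z=a_+}-\int_{\re z=a_-}\Big)\frac{\hat Y(z)}{\fm(z)}e^{zx}dz=\frac{\hat Y(0)}{\fm'(0)}.\]
Thus $V$ is constant.

{\bf Step 2 (tangential derivatives).} Fix $i,j<N$, and put $w_R=R^{-\beta}w(R\,\cdot)$ and $v=\partial_{ij}w_R$. Let $\rho^{2+2s}=R^{(\beta-2)/2}$ and $k_0^\rho=J'(\delta U)K^\rho(x-y)$. For $x\in B_2\cap H$ we have $\int k_0^\rho\,dy\ge c$. Two integrations by parts in $y'$ give $|\int k_0^\rho v(y)dy|\le C\rho^{-2-2s}$.

Set $W=v-\eps\Phi-C_1\rho^{-2-2s}$, with $C_1$ large. Then $W_+$ vanishes near $H^c$, and $\int k_0^\rho\,\delta W\,dy\ge cW(x)$ wherever $W(x)>0$. Test \eqref{lin} with $\eta^2W_+$, apply Lemma \ref{loc}, and let $\eps\to0$. Since $|v|\le CR^2$ in $B_2$, scaling back gives
\[\int_{B_R}\big(\partial_{ij}w-C_1R^{(\beta-2)/2}\big)_+^2\to0\qquad\text{as }R\to\infty.\]
As $\beta<2$, we get $\partial_{ij}w\le0$. The same holds for $-w$, so $\partial_{ij}w=0$.

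By Step 1, $\partial_iw=c_iU$ for $i<N$. Since $\beta<1+s$, all $c_i$ vanish. A second use of Step 1 concludes the proof.
\end{proof}

\section{Weighted H\"older regularity}\label{s6}

By homogeneity we assume $\|f\|_q\le1$. We let $u$ range over one of the two classes in Theorem \ref{main}, and let $\alpha$ be the corresponding exponent. Note that $s+\alpha\le\beta$.

Lemma \ref{comp} gives $|u|\le C$. Moreover, $u$ is continuous. In $\Omega$ this is (F3). At $0\in\partial\Omega$, with inner normal $e$, apply Lemma \ref{bdry} to $u(r(\cdot-Cr^\gamma e))$ and let $r\to0$.

Whitney's extension theorem \cite[Chapter VI]{S} provides $\fd\in C^{1,\gamma}(\R^N)\cap C^2(\Omega)$ with
\[\Omega=\{\fd>0\},\qquad|\nabla\fd|=1\ \text{on }\partial\Omega,\qquad|D^2\fd|\le C\dd^{\gamma-1}\ \text{in }\Omega.\]
Put $P=\fd_+^s$, and let $\ell$ be the first-order Taylor polynomial of $\fd$ at any point $z$. Since $|a_+^s-t_+^s|\le C\min\{|a-t|^s,|a-t||t|^{s-1}\}$, we have
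\begin{equation}\label{P}
|P(y)-\ell(y)_+^s|\le C\min\big\{|y-z|^s,\ |y-z|^{1+\alpha}|\ell(y)|^{s-1}\big\}.
\end{equation}

\begin{proposition}[Boundary expansion]\label{exp}
For every $z\in\partial\Omega$ there is $a_z$ with $|a_z|\le C$ such that
\[|u(x)-a_zP(x)|\le C|x-z|^{s+\alpha}\qquad\text{in }\R^N.\]
\end{proposition}
\begin{proof}
{\bf Step 1 (blow-up).} Consider the finite, nonincreasing function
\[\theta(r)=\sup_{u,z}\ \sup_{\rho\ge r}\ \rho^{-s-\alpha}\min_{a\in\R}\|u-aP\|_{L^\infty(B_\rho(z))}.\]
For $\rho\le1$ let $a(\rho)$ be a minimizer. Since $\sup_{B_\rho(z)}P\simeq\rho^s$, we have $|a(1)|\le C$ and
\[|a(\rho)-a(\rho')|\le C\theta(\rho)\rho^\alpha\qquad\text{for }\rho\le\rho'\le\min\{2\rho,1\}.\]
If $\theta$ is bounded, dyadic summation proves the proposition.

Suppose that $\theta$ is unbounded. The same summation gives $a(r)=o(\theta(r))$, uniformly in $u$ and $z$. Choose solutions $u^k$, boundary points $z_k$ and radii $r_k\to0$ for which the quantity under the supremum is at least $\theta(r_k)/2$. Use coordinates in which $z_k=0$ and the inner normal is $e$. Set
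\[u_k=\frac{u^k(r_k\,\cdot)}{\theta(r_k)r_k^{s+\alpha}},\qquad\fd_k=\frac{\fd(r_k\,\cdot)}{r_k},\qquad P_k=(\fd_k)_+^s,\qquad A_k=\frac{a(r_k)}{\theta(r_k)r_k^\alpha},\]
and $v_k=u_k-A_kP_k$. Summing again,
\begin{equation}\label{bu}
|v_k|\le C\jb x^{s+\alpha},\qquad\min_a\|v_k-aP_k\|_{L^\infty(B_1)}\ge\tfrac12,\qquad A_kr_k^\alpha\to0.
\end{equation}
In $\Omega_k=\{\fd_k>0\}$ we have $\cL u_k=f_k$, and $\|f_k\|_q\to0$ because $\alpha(p-1)\le s-N/q$. By \eqref{P}, $u_k$ is $A_k$-flat with a fixed constant, and $A_k(P_k-U)\to0$ locally uniformly away from $\partial H$. We pass to subsequences freely.

{\bf Step 2 (bounded $A_k$).} In this case $u_k$ is $0$-flat. By Lemma \ref{basic}, $u_k$ is locally bounded in $C^{s_1}(H)$, and $T_k=\int_{|y|>1}J(u_k)K$ is bounded. By \eqref{far}, for each fixed $R$ we have $\cL(u_k\one_{B_{8R}})=f_k+O(1)$ in $\Omega_k\cap B_{4R}$. After a scaling and a translation of size $o(1)$, Lemma \ref{bdry} gives $|u_k|\le C_RU+o(1)$ in $B_R$.

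So $u_k$ converges locally uniformly in $\R^N$. Since $\cL^\circ u_k=f_k+2T_k$, dominated convergence shows that the limit is an entire solution. It is nonnegative, or it has growth exponent $s+\alpha\le1+\eps_0$. By Theorem \ref{liou} it is a multiple of $U$. As $P_k\to U$ uniformly in $B_1$, this contradicts \eqref{bu}.

{\bf Step 3 (unbounded $A_k$).} Changing sign, assume $A_k\to+\infty$. By Lemma \ref{limit} and Theorem \ref{linliou}, $v_k\to aU$ locally uniformly in $H$. Replacing $A_k$ by $A_k+a$, we may assume $a=0$. We show that $v_k\to0$ uniformly in $B_1$, which again contradicts \eqref{bu}.

Fix $\eps>0$. Let $\psi\ge\eps$ be smooth and equal to $\eps$ in $B_1$. Outside $B_2$, let it equal a constant larger than $\sup_k\|v_k\|_{L^\infty(B_4)}$. Define
\[\Psi=\begin{cases}A_kP_k+\psi\one_{\Omega_k}&\text{in }B_4\\ u_k&\text{outside }B_4,\end{cases}\qquad D=B_2\cap\{0<\fd_k<\tau\},\]
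with $\tau$ small. For $x\in D$ put $t=\fd_k(x)/|\nabla\fd_k(x)|\simeq{\rm d}_{\Omega_k}(x)$. We estimate $\cL\Psi(x)$ in three stages, with $m=(1+A_k)^{p-2}$ and constants depending on $\psi$.

\begin{itemize}
\item[(a)] Let $\ell$ be the Taylor polynomial of $\fd_k$ at $x$. Let $S$ be a similarity of ratio $t$ mapping $e$ to $x$ and $H$ to $\{\ell>0\}$. Then
\[t^{-s}\big((A_kP_k+\psi)\circ S-\psi(x)\big)=A_k|\nabla\fd_k(x)|^sU+w.\]
By \eqref{P}, the bound on $D^2\fd$ and $A_kr_k^\alpha\le1$, the function $w$ satisfies the assumptions of Lemma \ref{smooth}. Hence $|\cL(A_kP_k+\psi)(x)|\le Cmt^{-s}$.

\item[(b)] Put $X=\Psi(x)$. Removing $\psi$ from $B_4\setminus\Omega_k$ adds
\[2\int_{B_4\setminus\Omega_k}\big[J(X)-J(X-\psi(y))\big]K(x-y)\,dy\ge c(1+A_kt^s)^{p-2}t^{-sp}\ge cmt^{-2s}.\]
Here we used that $\Omega_k^c$ contains a ball of radius $\simeq t$ at distance $\simeq t$ from $x$.

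\item[(c)] Replacing $A_kP_k+\psi$ by $u_k$ outside $B_4$ changes the value by $O(m)$, by \eqref{far}. Indeed, both functions are $A_k$-flat and have $T(4)=O(m)$. For $u_k$ this follows from Lemma \ref{basic} and \eqref{E}. For $A_kP_k+\psi$ it follows from \eqref{P}, which bounds the integrand by $Cm\jb y^{\beta-2s-N}\omega$.
\end{itemize}

Thus $\cL\Psi\ge0$ in $D$ if $\tau$ is small, independently of $k$. For large $k$ we have $u_k\le\Psi$ outside $D$, because $v_k\to0$ uniformly on $B_2\cap\{\fd_k\ge\tau\}$. By continuity of $v_k$, the functions $(u_k-\Psi-l)_+$ have compact support in $D$. Lemma \ref{comp} gives $v_k\le\eps+o(1)$ in $B_1$. The same argument with $-\psi$ gives $v_k\ge-\eps-o(1)$.
\end{proof}

\begin{proof}[Proof of the estimate in Theorem \ref{main}]
Comparing the expansions at $z$ and $z'$ on $B_{|z-z'|}(z)$ gives
\begin{equation}\label{az}
|a_z-a_{z'}|\le C|z-z'|^\alpha.
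\end{equation}
Let $x\in\Omega$ and $r=\dd(x)$, and let $z$ be a nearest boundary point. Choose coordinates with $z=0$ and $x=re$. By Proposition \ref{exp} and \eqref{P}, the function $r^{-s-\alpha}u(r\,\cdot)$ is $a_zr^{-\alpha}$-flat with a fixed constant. Its reaction is bounded in $L^q(B_1(e))$. Proposition \ref{int} yields
\[\Big\|\frac uU-a_z\Big\|_{L^\infty(B_{r/8}(x))}\le Cr^\alpha,\qquad\Big[\frac uU\Big]_{C^\alpha(B_{r/8}(x))}\le C.\]
Almost everywhere in $B_{r/8}(x)$, the vector $\nabla\dd$ is the inner normal at a boundary point within $Cr$ of $z$. So $|\nabla\dd-e|\le Cr^\gamma$ there. Since $\dd(x)=x_N$, we have $U/\ds=1+O(r^\gamma)$ in this ball, with Lipschitz constant $O(r^{\gamma-1})$. Hence both displayed bounds also hold for $u/\ds$.

Now let $x,y\in\Omega$ with $\dd(y)\le\dd(x)$. If $|x-y|<\dd(x)/8$, use the second bound. Otherwise use the first bound at $x$ and at $y$, together with \eqref{az}. In both cases the values of $u/\ds$ differ by at most $C|x-y|^\alpha$. The first bound also gives $|u/\ds|\le C$.
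\end{proof}

\section{Optimality}\label{s7}

The following examples prove the last assertion of Theorem \ref{main}.

\begin{proposition}
Let $\alpha_q=(s-N/q)/(p-1)$.
\begin{itemize}
\item[(i)] In every bounded $C^{1,\gamma}$ domain there is $f\in L^q(\Omega)$ such that $u\ge0$ and $u/\ds\notin C^\alpha(\overline\Omega)$ for all $\alpha>\alpha_q$.
\item[(ii)] If $\gamma<s/(p-1)$, there is a bounded $C^{1,\gamma}$ domain in which, for $f=1$, we have $u/\ds\notin C^\alpha(\overline\Omega)$ for all $\alpha>\gamma$.
\end{itemize}
\end{proposition}
\begin{proof}
(i) Let $0\in\partial\Omega$ have inner normal $e$. Take $0\le\eta\in C_c^\infty(B_{1/4}(e))$ with $\eta(e)=1$. For $j\ge j_0$, with $j_0$ large, put
\[r_j=4^{-j},\qquad u_j=j^{-2}r_j^{s+\alpha_q}\eta(\cdot/r_j),\qquad h_j=j^{-2(p-1)}r_j^{-N/q}\jb{\cdot/r_j}^{-N-sp}.\]
By scaling, $|\cL u_j|\le Ch_j$. Let $S$ be a finite sum of the $u_j$. Outside their supports, $\cL S=\sum\cL u_j$. The support of $u_j$ is at distance at least $cr_j$ from the others, so on it
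\[|\cL S-\cL u_j|\le Cu_j^{p-1}r_j^{-sp}+C\sum_{i\ne j}|\cL u_i|.\]
Hence $|\cL S|\le C\sum h_j\in L^q$. The series $u=\sum u_j$ converges in $W^{s,p}_0(\Omega)$, so $\cL u\in L^q(\Omega)$. The quotient $u/\ds$ is at least $j^{-2}r_j^{\alpha_q}$ at $r_je$, and it vanishes at $2r_je$.

(ii) Let $\Omega$ coincide with $\{x_N>-|x'|^{1+\gamma}\}$ near $0$. Suppose that $u/\ds\in C^\alpha(\overline\Omega)$ with $\alpha>\gamma$, and let $a$ be its value at $0$. Comparison with the torsion function of an interior tangent ball gives $a>0$. In $\Omega$, near $0$, we have $\dd=x_N+|x'|^{1+\gamma}+o(|x|^{1+\gamma})$.

As in \eqref{P}, the functions $r^{-s-\gamma}u(r\,\cdot)$ are $ar^{-\gamma}$-flat with a fixed constant. Their reactions $r^{s-\gamma(p-1)}$ tend to $0$ with $r$, and their remainders converge to $as|x'|^{1+\gamma}\Phi$. By Lemma \ref{limit}, this function solves \eqref{lin}. So does $\Phi$. Hence, for $x\in H$ with $x'\ne0$,
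\[{\rm PV}\!\int k_0(x,y)\,\Phi(y)\big(|x'|^{1+\gamma}-|y'|^{1+\gamma}\big)dy=0.\]
But $k_0(x,y)\Phi(y)$ is invariant under $y'\mapsto2x'-y'$. By strict convexity of $|y'|^{1+\gamma}$, the integral is negative, a contradiction.
\end{proof}

\end{document}
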